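\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}

\begin{document}

\title{Countable coverings and strong conciseness in profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal subset of a profinite group $G$ that is covered by countably many cosets of closed subgroups $H_1,H_2,\dots$. We prove that either $\langle X\rangle$ is virtually a product of finitely many normal subgroups, each conjugate to a subgroup of some $H_i$, or $G$ has a quotient in which $X$ is countable and generates an infinite subgroup. It follows that a word is strongly concise if and only if it satisfies a covering theorem for arbitrary subgroups. For every such word, and for coprime commutators of any length, this solves the countable covering problem up to finite index in every class of groups closed under subgroups and normal products. We also deduce that the coprime commutators of $G$ are covered by countably many nilpotent subgroups exactly when $\gamma_\infty(G)$ is finite-by-nilpotent.
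\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a profinite group and $X$ a normal subset of $G$, that is, a union of conjugacy classes. One example is the set $G_w$ of values of a group-word $w$, which generates the verbal subgroup $w(G)$. Another is the set of coprime commutators $[x,y]$, where $(|x|,|y|)=1$, which generates the pronilpotent residual $\gamma_\infty(G)$. We also consider the longer coprime commutators $\gamma_k^*$ and $\delta_k^*$ of \cite{Shu15}, whose definition is recalled in Section 2. Both $\gamma_2^*$ and $\delta_1^*$ are the ordinary coprime commutators.

Two lines of research ask how smallness of $X$ restricts the subgroup $\langle X\rangle$. In the first, smallness means cardinality. A word $w$ is \emph{strongly concise} in a class $\mathcal C$ of profinite groups if $w(G)$ is finite whenever $G\in\mathcal C$ and $|G_w|<2^{\aleph_0}$. Multilinear commutators and several other words have this property \cite{DKS,KS}, and the analogous statement holds for coprime commutators \cite{DMS21,HPS}.

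In the second, $X$ is covered by countably many subgroups with a given property, and one hopes that $\langle X\rangle$ comes close to having that property. For multilinear commutator words, periodic subgroups and subgroups of finite rank were treated in \cite{DMS15}, and nilpotent subgroups in \cite{Shu16,DMS18}. Procyclic subgroups were treated in \cite{AS17} for the word $[x,y]$. Recently Acciarri and Shumyatsky \cite{AS25} proved that $\gamma_\infty(G)$ is finite-by-procyclic if countably many procyclic subgroups cover the coprime commutators. The proofs in these papers depend both on the set $X$ and on the property in question.

We show that, up to finite index, the second problem always reduces to the first. Say that a subgroup $L$ of $G$ is \emph{built from} the subgroups $H_1,H_2,\dots$ if
$$L=K_1K_2\cdots K_s,$$
where the $K_j$ are normal subgroups of one open normal subgroup of $G$, and each $K_j$ is conjugate in $G$ to a subgroup of some $H_i$. Our main theorem makes no assumption on $X$ beyond normality, and none on the $H_i$.

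\begin{theorem}\label{main}
Let $X$ be a normal subset of a profinite group $G$. Assume that $X$ is covered by countably many cosets of subgroups $H_1,H_2,\dots$. Then at least one of the following holds.
\begin{enumerate}
\item[\textup{(i)}] The group $\langle X\rangle$ has an open subgroup that is normal in $G$ and built from $H_1,H_2,\dots$.
\item[\textup{(ii)}] In some quotient of $G$ the image of $X$ is countable and generates an infinite subgroup.
\end{enumerate}
\end{theorem}

For words this identifies the two problems.

\begin{theorem}\label{equiv}
Let $w$ be a word and $\mathcal C$ a quotient-closed class of profinite groups. The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] The word $w$ is strongly concise in $\mathcal C$.
\item[\textup{(b)}] If $G\in\mathcal C$ and $G_w$ is covered by countably many cosets of subgroups $H_1,H_2,\dots$, then $w(G)$ has an open subgroup built from $H_1,H_2,\dots$.
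\end{enumerate}
\end{theorem}

Call a nonempty class $\mathcal X$ of profinite groups \emph{admissible} if it is closed under subgroups and contains every product of two normal $\mathcal X$-subgroups. The nilpotent, locally nilpotent, pronilpotent, soluble, prosoluble, periodic and pro-$\pi$ groups form admissible classes. So do the groups of finite exponent, the groups of finite rank, and the groups satisfying some nontrivial law.

\begin{corollary}\label{classes}
Let $G$ be a profinite group and $\mathcal X$ an admissible class. Let $X$ be one of the following:
\begin{itemize}
\item the set of $\gamma_k^*$-commutators of $G$, where $k\ge2$;
\item the set of $\delta_k^*$-commutators of $G$, where $k\ge1$;
\item the set $G_w$, where $w$ is strongly concise in some quotient-closed class containing $G$.
\end{itemize}
Then $X$ is covered by countably many cosets of $\mathcal X$-subgroups if and only if $\langle X\rangle$ has an open $\mathcal X$-subgroup.
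\end{corollary}

Besides multilinear commutators and all coprime commutators, the corollary applies to the words $x^2$, $x^3$, $x^6$ and $[x,y,y]$, and to all Engel words when $G$ is finitely generated. For multilinear commutators it recovers the theorems of \cite{DMS15} on periodic subgroups and subgroups of finite rank, and the virtual nilpotency contained in \cite{DMS18}.

From an open subgroup one can often pass to an exact description. We do this for coprime commutators.

\begin{theorem}\label{exact}
Let $G$ be a profinite group, let $k\ge2$, and let $X$ be the set of $\gamma_k^*$-commutators of $G$.
\begin{enumerate}
\item[\textup{(a)}] The set $X$ is covered by countably many nilpotent subgroups if and only if $\gamma_\infty(G)$ is finite-by-nilpotent.
\item[\textup{(b)}] The set $X$ is covered by countably many procyclic subgroups if and only if $\gamma_\infty(G)$ is finite-by-procyclic.
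\end{enumerate}
\end{theorem}

Part (a) is the coprime counterpart of \cite{Shu16,DMS18}. The case $k=2$ of part (b) is the theorem of \cite{AS25}, which thus receives a short proof.

Theorem \ref{main} cannot be strengthened in the obvious ways. Alternative (ii) is needed, as the standard generators of $C_2^{\mathbb N}$ show: each lies in a finite subgroup, and together they generate an infinite group. One cannot take $s=1$ either. Extend $V=\mathbb Z_3^3$ by the group of diagonal matrices with entries $\pm1$ and determinant $1$. The coprime commutators of the resulting group lie in the three coordinate planes, while its pronilpotent residual is $V$.

Nor can ``countably many'' be replaced in ZFC by ``fewer than $2^{\aleph_0}$''. Let $G$ be the extension of $V=C_3^{\mathbb N}$ by inversion, so that $V$ is the set of coprime commutators. For $S\subseteq\mathbb N$ let $H_S$ be the normal subgroup of sequences that are constant on $S$. As $S$ runs over a base of a nonprincipal ultrafilter, the subgroups $H_S$ cover $V$. Any finitely many of them generate a subgroup of infinite index, so (i) fails, and (ii) fails because $V$ is a closed subgroup. It is consistent with ZFC that such a base has cardinality $\aleph_1<2^{\aleph_0}$ (see \cite{Blass}).

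We use the known strong conciseness theorems as input, and we do not determine which words are strongly concise. In particular, the problem whether all words are concise in residually finite groups is not settled here. Theorem \ref{equiv} does, however, give a way of producing further strongly concise words.

\begin{corollary}\label{bracket}
Suppose that $w$ is strongly concise in a quotient-closed class $\mathcal C$ of profinite groups, and let $y$ be a variable not occurring in $w$. Then $[w,y]$ is strongly concise in $\mathcal C$.
\end{corollary}

\section{Preliminaries}

We follow \cite{RZ} for profinite groups. Subgroups are closed, quotients are continuous, and $\langle S\rangle$ denotes the subgroup topologically generated by $S$. Finite sets are regarded as countable. We work with left cosets; a right coset of $H$ is a left coset of a conjugate of $H$. For a set of primes $\pi$ we write $g_\pi$ for the $\pi$-part of an element $g$, and $A_\pi$ for the Hall $\pi$-subgroup of a pronilpotent group $A$. The symbol $[x,{}_ny]$ stands for $[x,y,\dots,y]$ with $n$ entries $y$.

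Every element of $G$ is a $\gamma_1^*$-commutator and a $\delta_0^*$-commutator. For $k\ge2$, a $\gamma_k^*$-commutator is an element $[a,b]$ with $(|a|,|b|)=1$, where $b\in G$ and $a\in\langle u\rangle$ for some $\gamma_{k-1}^*$-commutator $u$. For $k\ge1$, a $\delta_k^*$-commutator is an element $[a,b]$ with $(|a|,|b|)=1$, where $a\in\langle u\rangle$ and $b\in\langle v\rangle$ for some $\delta_{k-1}^*$-commutators $u$ and $v$. These sets are normal in $G$.

The next theorem collects the results on strong conciseness that we use.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item[\textup{(1)}] \textup{(\cite{DMS21,HPS})} Suppose that a profinite group has fewer than $2^{\aleph_0}$ $\gamma_k^*$-commutators, where $k\ge2$, or fewer than $2^{\aleph_0}$ $\delta_k^*$-commutators, where $k\ge1$. Then these commutators generate a finite subgroup.
\item[\textup{(2)}] \textup{(\cite{DKS})} Multilinear commutator words and the words $x^2$, $x^3$, $x^6$, $[x,y,y]$ are strongly concise in the class of all profinite groups.
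\item[\textup{(3)}] \textup{(\cite{KS})} The words $[x,{}_ny]$ are strongly concise in the class of finitely generated profinite groups.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lift}
Let $M$ be a normal subgroup of a profinite group $G$. The $\gamma_k^*$-commutators of $G/M$ are precisely the images of those of $G$. The same holds for $\delta_k^*$-commutators.
\end{lemma}
\begin{proof}
Images of such commutators are clearly commutators of the same kind. For the converse, let $\bar u$ be the image of $u\in G$ and let $\bar a\in\langle\bar u\rangle$. Take a preimage of $\bar a$ in $\langle u\rangle$ and replace it by its $\pi$-part, where $\pi$ is the set of primes dividing $|\bar a|$. This gives a preimage in $\langle u\rangle$ whose order has the same prime divisors as $|\bar a|$. The lemma follows by induction on $k$.
\end{proof}

The following lemma is known (cf.\ \cite{Shu15}). We include its short proof.

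\begin{lemma}\label{pel}
Let $k\ge2$ and let $X$ be the set of $\gamma_k^*$-commutators of a profinite group $G$. Then $\langle X\rangle=\gamma_\infty(G)$. If $X$ consists of $p$-elements, then $\gamma_\infty(G)$ is a pro-$p$ group.
\end{lemma}
\begin{proof}
By Lemma \ref{lift} we may assume that $G$ is finite. Suppose that $X$ contains no nontrivial $q$-element, where $q$ is a prime. Let $a$ be a $q'$-element normalizing a $q$-subgroup $Q$. For $y\in Q$ the element $[y,{}_{k-1}a]$ lies in $X\cap Q$ and so is trivial. Hence $a$ acts unipotently on $Q/\Phi(Q)$, and by coprimeness $a$ centralizes $Q$. By Frobenius' criterion $G$ has a normal $q$-complement, so $\gamma_\infty(G)$ is a $q'$-group.

This proves the second assertion. Applied to $G/\langle X\rangle$ for every $q$, it shows that $\gamma_\infty(G)\le\langle X\rangle$. The reverse inclusion is clear.
\end{proof}

\begin{lemma}\label{metr}
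Let $w$ be a word and $G$ a profinite group such that $|G_w|<2^{\aleph_0}$ and $w(G)$ is infinite. Then $G$ has a countably based quotient in which $w$ takes countably many values and has infinite verbal subgroup.
\end{lemma}
\begin{proof}
Choose open normal subgroups $N_n$ with $|w(G/N_n)|\ge n$, and factor out their intersection. The quotient is countably based and has infinite verbal subgroup. Its $w$-values form a closed set of cardinality less than $2^{\aleph_0}$, which is countable by the Cantor--Bendixson theorem.
\end{proof}

For a subgroup $H$ and an open normal subgroup $N$ of a profinite group $G$, put
$$c_N(H)=\bigcap_{g\in N}H^g ,$$
and let $H[N]$ be the normal closure of $c_N(H)\cap N$ in $G$. The subgroup $c_N(H)\cap N$ is normal in $N$. It therefore has finitely many conjugates in $G$, all normal in $N$, and $H[N]$ is their product. In particular $H[N]\le N$, and $H[N]$ is built from $H$.

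\begin{lemma}\label{core1}
Let $N_0\le N$ be open normal subgroups of $G$, and let $H\le G$. Then $c_N(H)$ and $H[N]$ have finite images in $G/H[N_0]$.
\end{lemma}
\begin{proof}
We have $c_N(H)\cap N_0\le c_{N_0}(H)\cap N_0\le H[N_0]$, so the image of $c_N(H)$ is finite. The subgroup $H[N]$ is a product of finitely many conjugates of a subgroup of $c_N(H)$, so its image is finite too.
\end{proof}

\begin{lemma}\label{core2}
Let $N$ and $U$ be open normal subgroups of $G$, and let $H\le G$. Then $c_N(HV)\le c_N(H)U$ for every sufficiently small open normal subgroup $V$ of $G$.
\end{lemma}
\begin{proof}
The subgroups $HV$ intersect in $H$. Hence the closed subgroups $c_N(HV)$ form a downward directed family with intersection $c_N(H)$. Since $c_N(H)U$ is open, the result follows by compactness.
\end{proof}

We shall need three classical theorems of Baer and Hall \cite[14.5.1--14.5.3]{Rob}. If $D/Z_n(D)$ is finite, then $\gamma_{n+1}(D)$ is finite. If $\gamma_{n+1}(D)$ is finite, then $D/Z_{2n}(D)$ is finite. If $A$ and $B$ are normal subgroups such that $A/C_A(B)$ and $B/C_B(A)$ are finite, then $[A,B]$ is finite.

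\begin{lemma}\label{series}
Suppose that a profinite group $D$ has a finite normal series in which every factor is finite or central. Then $D$ is finite-by-nilpotent.
\end{lemma}
\begin{proof}
Let $Z$ be the lowest nontrivial term of the series. By induction on the length, $D/Z$ is finite-by-nilpotent. If $Z$ is finite, we are done. Suppose that $Z$ is central. Some term of the upper central series of $D/Z$ has finite index, so the same is true for $D$. Therefore $D$ is finite-by-nilpotent.
\end{proof}

\begin{lemma}\label{abel}
Let $D$ be a nilpotent profinite group such that $D/D'$ is finite-by-procyclic. Then $D$ is finite-by-procyclic.
\end{lemma}
\begin{proof}
Write $D=\langle d,e_1,\dots,e_t\rangle$, where $e_j^m\in D'$ for some $m\ge1$ and all $j$. For $i\ge2$, the factor $\gamma_i(D)/\gamma_{i+1}(D)$ is generated by finitely many commutators in these generators, each involving some $e_j$. Such a commutator has order dividing $m$ in that factor. So $D'$ is finite and the result follows.
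\end{proof}

\begin{lemma}\label{quarter}
Let a finite group $B$ act on a finite-dimensional vector space $V$ over a field whose characteristic does not divide $|B|$. If $\dim[V,B]\ge2$, then at least $|B|/4$ elements $b\in B$ satisfy $\dim[V,b]\ge2$.
\end{lemma}
\begin{proof}
Let $S=\{b\in B\mid \dim[V,b]\le1\}$. If all elements of $S$ act trivially, then $|S|\le|B|/2$. Otherwise choose $b\in S$ such that $\ell=[V,b]$ is a line. The elements $c$ with $[V,c]\le\ell$ form a proper subgroup $B_0$ of $B$.

Let $c\in S\setminus B_0$, so that $[V,c]$ is a line different from $\ell$. The identity
$$v(bc-1)=v(b-1)+vb(c-1)$$
shows that $C_V(bc)=C_V(b)\cap C_V(c)$. By Maschke's theorem this subspace has codimension $\dim[V,\langle b,c\rangle]=2$. Hence $bc\notin S$. It follows that $|B|-|S|\ge|S|-|B_0|\ge|S|-|B|/2$, that is, $|S|\le3|B|/4$.
\end{proof}

\section{Main result}

The use of Baire's Category Theorem on a single conjugacy class is familiar in this subject; see for instance \cite[Lemma 2.17]{AS25}. It shows that $X$ lies in countably many cosets of normal subgroups built from the $H_i$, at least when $G$ is countably based. Factoring out all these subgroups at once would make $X$ countable, but could also kill $\langle X\rangle$. Instead we factor out an open part of each of them, choosing these parts so small that $\langle X\rangle$ stays infinite.

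\begin{proof}[Proof of Theorem \ref{main}]
Put $D=\langle X\rangle$ and denote the given cosets by $a_iH_i$. We may assume that $X$ is nonempty, discard the cosets that miss $X$, and take $a_i\in X$. Since $X\cap a_iH_i\subseteq a_i(H_i\cap D)$, we may also assume that $H_i\le D$. Repeating cosets if necessary, we let $i$ range over all positive integers. Suppose that (i) fails.

\smallskip
{\it Step 1: a chain of open subgroups.}
We construct open normal subgroups $G=N_1\ge N_2\ge\cdots$ recursively. Given $N_1,\dots,N_n$, set
$$L_n=H_1[N_n]\,H_2[N_n]\cdots H_n[N_n],\qquad M_n=L_1L_2\cdots L_n .$$
The subgroup $L_n$ is normal in $G$, lies in $D\cap N_n$, and is built from the $H_i$. Since (i) fails, $D/L_n$ is infinite. By Lemma \ref{core1} the group $M_n/L_n$ is finite. So $D/M_n$ is infinite.

Using this and Lemma \ref{core2}, choose an open normal subgroup $N_{n+1}\le N_n$ so small that
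\begin{equation}\label{big}
|DN_{n+1}:M_nN_{n+1}|\ge n
\end{equation}
and
\begin{equation}\label{close}
c_{N_j}(H_iN_{n+1})\le c_{N_j}(H_i)\,N_n\qquad\text{for all } i,j\le n .
\end{equation}
Having constructed the chain, put
$$R=\bigcap_{n\ge1}N_n,\qquad M=\langle R,L_1,L_2,\dots\rangle .$$
Both subgroups are normal in $G$. We show that $G/M$ is a quotient as in (ii).

\smallskip
{\it Step 2: the image of $D$ in $G/M$ is infinite.}
If $m>n$, then $L_m\le N_m\le N_{n+1}$. Hence $M\le M_nN_{n+1}$, and \eqref{big} gives $|DM:M|\ge n$ for every $n$.

\smallskip
{\it Step 3: for all $i$ and $j$, the subgroup $c_{N_j}(H_iR)$ has finite image in $G/M$.}
Let $n\ge\max\{i,j\}$. By \eqref{close},
$$c_{N_j}(H_iR)\le c_{N_j}(H_iN_{n+1})\le c_{N_j}(H_i)\,N_n .$$
Intersecting over $n$ and using compactness, we obtain $c_{N_j}(H_iR)\le c_{N_j}(H_i)R$. Now $M$ contains $R$, and it contains $H_i[N_n]$ for $n\ge\max\{i,j\}$. The claim follows from Lemma \ref{core1}.

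\smallskip
{\it Step 4: the image of $X$ in $G/M$ is countable.}
For all $i$ and $j$ define
$$Y_{ij}=\{y\in G\mid y^h\in a_iH_iR\ \text{ for all } h\in N_j\}.$$
If $y,z\in Y_{ij}$, then $(y^{-1}z)^h\in H_iR$ for all $h\in N_j$, that is, $y^{-1}z\in c_{N_j}(H_iR)$. By Step 3 the image of $Y_{ij}$ in $G/M$ is finite. The set $Y_{ij}$ is invariant under conjugation by $N_j$, so it has only finitely many conjugates in $G$. Therefore the union of all conjugates of all the sets $Y_{ij}$ has countable image in $G/M$.

It remains to see that this union contains $X$. Let $x\in X$ and put
$$S_i=\{g\in G\mid x^g\in a_iH_iR\}.$$
The sets $S_i$ are closed, and they cover $G$ because $X$ is normal. Moreover $S_iR=S_i$, since $x^{gr}\in x^gR$ for $r\in R$. By Baire's Category Theorem some $S_i$ contains a coset $gU$ of an open normal subgroup $U$. Then $S_i$ contains $gUR$. By compactness the open subgroup $UR$ contains some $N_j$. Thus $gN_j\subseteq S_i$, which says that $x^g\in Y_{ij}$. This completes the proof.
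\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Assume (a), and let $G$ be as in (b). The image of $G_w$ in a quotient of $G$ is the set of $w$-values of that quotient, and the quotient belongs to $\mathcal C$. So alternative (ii) of Theorem \ref{main} cannot occur for $X=G_w$, and (b) follows.

Suppose that (a) fails. By Lemma \ref{metr} there is $G\in\mathcal C$ such that $G_w$ is countable and $w(G)$ is infinite. Then $G_w$ is covered by countably many cosets of the trivial subgroup. Only the trivial subgroup is built from it, so (b) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
If $\langle X\rangle$ has an open $\mathcal X$-subgroup, then finitely many of its cosets cover $X$. Conversely, let $X$ be covered by countably many cosets of $\mathcal X$-subgroups $H_i$. Alternative (ii) of Theorem \ref{main} is impossible: for coprime commutators by Lemma \ref{lift} and Theorem \ref{known}(1), and for $G_w$ by hypothesis. So $\langle X\rangle$ has an open subgroup $L=K_1\cdots K_s$ built from the $H_i$. Each $K_j$ is a normal $\mathcal X$-subgroup of $L$, and induction on $s$ gives $L\in\mathcal X$.
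\end{proof}

\begin{proof}[Proof of Corollary \ref{bracket}]
By Lemma \ref{metr} it suffices to consider a countably based group $G\in\mathcal C$ in which $[w,y]$ takes countably many values. Put $D=w(G)$. We must show that $[D,G]$ is finite.

Let $x\in G_w$. The conjugacy class of $x$ is countable, so $C_G(x)$ is open by Baire's Category Theorem. Hence $G_w$ is covered by the normal subgroups $C_G(N)$, where $N$ ranges over the countably many open normal subgroups of $G$. By Theorem \ref{equiv}, the group $D$ has an open subgroup $L$ whose centralizer in $G$ is open. Since $D$ is generated by $L$ and finitely many $w$-values, the subgroup $C=C_G(D)$ is open.

Let $g_1,\dots,g_n$ be a transversal of $C$ in $G$. Suppose that $x,z\in G_w$ satisfy $[x,g_i]=[z,g_i]$ for all $i$. Then $zx^{-1}$ commutes with every $g_i$ and with $C$, so it is central in $G$. There are only countably many tuples $([x,g_1],\dots,[x,g_n])$ with $x\in G_w$. Therefore $w$ takes countably many values in $G/Z(G)$, and $D/(D\cap Z(G))$ is finite. As $G/C$ is also finite, Baer's theorem shows that $[D,G]$ is finite.
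\end{proof}

\section{Nilpotent and procyclic coverings}

In this section $k\ge2$ is fixed, $X$ is the set of $\gamma_k^*$-commutators of a profinite group $G$, and $D=\gamma_\infty(G)$. Recall that $D=\langle X\rangle$ by Lemma \ref{pel}. By Lemma \ref{lift}, a covering of $X$ by nilpotent or procyclic subgroups gives a covering of the same kind in each quotient of $G$. Abelian sections on which $G$ acts are written additively.

\begin{proof}[Proof of Theorem \ref{exact}\textup{(a)}]
If $D$ is finite-by-nilpotent, then some $Z_n(D)$ is open in $D$. The finitely many nilpotent subgroups $Z_n(D)\langle d\rangle$, with $d\in D$, then cover $D$.

Now let $X$ be covered by countably many nilpotent subgroups. By Corollary \ref{classes} the group $D$ has an open nilpotent subgroup. Intersecting $D$ with a suitable open normal subgroup of $G$, we obtain an open nilpotent subgroup $L$ of $D$ that is normal in $G$. Put $m=|D:L|$.

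Let $x\in X$. Baire's Category Theorem gives $g\in G$ and an open normal subgroup $N$ of $G$ such that $x^{Ng}$ lies in one of the covering subgroups. So $\langle x^N\rangle$ is nilpotent. This subgroup contains $x$ and $[N,x]$. Hence there is $c\geq1$ such that
\begin{equation}\label{engel}
[y,{}_cx]=1\qquad\text{for all } y\in N .
\end{equation}

Let $V=\gamma_i(L)/\gamma_{i+1}(L)$ for some $i\ge1$. The group $D$ acts on $V$ through the finite group $D/L$, so $X$ induces only finitely many automorphisms of $V$. By \eqref{engel} there is a single $c$ such that, for each $x\in X$, the map $(x-1)^c$ kills an open subgroup of $V$. Consequently
$$F=\sum_{x\in X}V(x-1)^c$$
is a finite subgroup. It is $G$-invariant because $X$ is normal.

We claim that $D$ acts nilpotently on $\bar V=V/F$. On $\bar V$ each $x\in X$ satisfies $(x-1)^c=0$ and $x^m=1$. The second equation shows that $m(x-1)$ is a multiple of $(x-1)^2$ in $\mathbb Z[x]$. Hence $m^{c-1}(x-1)=0$, and so $D$ centralizes $m^{c-1}\bar V$.

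The quotient $\bar V/m^{c-1}\bar V$ is the direct sum of its Sylow subgroups $W_p$, where $p$ divides $m$, and each $W_p$ has finite exponent. Every $x\in X$ acts unipotently on $W_p$, and therefore as a $p$-element. Apply Lemmas \ref{lift} and \ref{pel} to $G/C_G(W_p)$. They show that $D$ acts on $W_p$ as a finite $p$-group $P$. The augmentation ideal of $(\mathbb Z/p^e\mathbb Z)P$ is nilpotent for every $e$, so $D$ acts nilpotently on $W_p$. This proves the claim.

Thus the lower central series of $L$ refines to a finite normal series of $D$ in which every factor is finite or central. By Lemma \ref{series} the group $D$ is finite-by-nilpotent.
\end{proof}

In the last proof, as in \cite{AS25}, we use abelian subgroups that consist entirely of coprime commutators. A random choice will produce one such subgroup that is large at infinitely many primes.

\begin{proof}[Proof of Theorem \ref{exact}\textup{(b)}]
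A finite-by-procyclic profinite group is covered by countably many procyclic subgroups \cite[Proposition 2.12]{AS17}. This gives one implication.

Suppose that $X$ is covered by countably many procyclic subgroups. By part (a) we can factor out a finite normal subgroup of $G$ and assume that $D$ is nilpotent. By Lemma \ref{abel} we can then factor out $D'$ and assume that $D$ is abelian. Corollary \ref{classes} shows that $D$ has finite rank, so each $D_p$ is a finitely generated $\mathbb Z_p$-module.

The pronilpotent group $A=G/D$ acts on $D$. For each prime $p$ the quotient of $G$ by $D_{p'}[D_p,A_{p'}]$ is pronilpotent. Therefore
\begin{equation}\label{full}
D_p=[D_p,A_{p'}].
\end{equation}

Let $\pi$ be a set of primes, let $a\in A_\pi$, and put $U=[D_{\pi'},a]$. Lift $a$ to a $\pi$-element $g$ of $G$. By coprimeness $[U,g]=U$. Since $U$ is abelian, each of its elements has the form $[u,{}_{k-1}g]$ with $u\in U$. So $U\subseteq X$, and Baire's Category Theorem yields the following.
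\begin{equation}\label{open}
\text{For every $a\in A_\pi$, the group $[D_{\pi'},a]$ has an open procyclic subgroup.}
\end{equation}

First fix a prime $p$ and let $V=D_p\otimes_{\mathbb Z_p}\mathbb Q_p$. The automorphism group of $D_p$ is virtually pro-$p$, so $A_{p'}$ acts on $V$ through a finite group. By \eqref{full} we have $[V,A_{p'}]=V$. If $\dim V\ge2$, then Lemma \ref{quarter} gives $a\in A_{p'}$ with $\dim[V,a]\ge2$, contrary to \eqref{open}. So $\dim V\le1$, and $D_p$ is finite-by-procyclic.

It remains to show that all but finitely many of the groups $D_p$ are procyclic. Suppose not. Then $V_p=D_p/pD_p$ has dimension at least $2$ for all $p$ in some infinite set $\sigma$. By \eqref{full} the space $V_p$ is the sum of the subspaces $[V_p,A_q]$ with $q\ne p$. Hence for each $p\in\sigma$ there is a set $\tau_p$ of at most two primes such that $p\notin\tau_p$ and $\dim[V_p,A_{\tau_p}]\ge2$.

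Choose a set of primes $\pi$ at random, including each prime independently with probability $1/2$. Independently choose $a\in A$ according to Haar measure. For $p\in\sigma$ let $E_p$ be the event
$$p\notin\pi\quad\text{and}\quad\dim[V_p,a_\pi]\ge2 .$$
With probability at least $1/8$ we have $\tau_p\subseteq\pi$ and $p\notin\pi$. For any such $\pi$, the element $a_\pi$ is Haar distributed in $A_\pi$. The group $A_\pi$ acts on $V_p$ as a finite $p'$-group, and $\dim[V_p,A_\pi]\ge2$. By Lemma \ref{quarter} the event $E_p$ therefore has probability at least $1/32$.

It follows that, with probability at least $1/32$, infinitely many of the events $E_p$ occur. For such a pair $(\pi,a)$, infinitely many Sylow subgroups of $[D_{\pi'},a_\pi]$ fail to be procyclic. This contradicts \eqref{open} and completes the proof.
\end{proof}

\end{document}
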